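# A short proof of uniqueness for the voltage-to-heat-flow problem, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupchyk, Lassas and Siltanen state that the voltage-to-heat-flow map of a body determines its electrical conductivity $\gamma$, its volumetric heat capacity $\kappa^{-1}$ and its anisotropic thermal conductivity $A$. Taken literally this is false: multiplying $\kappa^{-1}$ and $A$ by the same positive constant leaves the map unchanged. Under their hypotheses, we give a short proof that this constant is the only ambiguity. The proof identifies the generator of the heat flow directly, with no matching of spectral data and no boundary determination of $A$.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with smooth boundary and outer unit normal $\nu$. Throughout, $\gamma$ and $\kappa$ are smooth positive functions on $\overline\Omega$, and $A$ is a smooth, real, symmetric, positive definite matrix function on $\overline\Omega$. Write $L_A=\nabla\cdot A\nabla$ and $L_\gamma=\nabla\cdot\gamma\nabla$.

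For a source $F\in C^1([0,\infty);L^2(\Omega))$, let $\psi$ solve
$$
\kappa^{-1}\partial_t\psi=L_A\psi+F,\qquad \psi|_{\partial\Omega}=0,\qquad \psi|_{t=0}=0. \tag{1}
$$
The *source-to-flux map* is $\Xi_{\kappa,A}F=\nu\cdot A\nabla\psi|_{\partial\Omega}$.

For a real voltage $f\in C^1([0,\infty);H^s(\partial\Omega))$, with $s>(n+1)/2$, let $u$ solve $L_\gamma u=0$, $u|_{\partial\Omega}=f$ at each time. The *voltage-to-heat-flow map* is
$$
\Sigma_{\gamma,\kappa,A}f=\Xi_{\kappa,A}\big(\gamma|\nabla u|^2\big).
$$
When two sets of coefficients are compared, we abbreviate these maps to $\Xi_j$ and $\Sigma_j$, $j=1,2$.

### Previous results

The main theorem of Krupchyk, Lassas and Siltanen [KLS, Theorem 2.1] asserts that for $n\ge3$, the equality $\Sigma_1=\Sigma_2$ implies $(\gamma_1,\kappa_1,A_1)=(\gamma_2,\kappa_2,A_2)$. Their Theorem 2.2 asserts that $\Xi$ determines $(\kappa,A)$ for $n\ge2$.

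They recover $\gamma$ from the steady state and prove that the power densities $\gamma|\nabla u|^2$ span a dense subspace of $L^2$. They then match the eigenvalues and eigenfunctions of the two heat operators, adapting a method of Canuto and Kavian [CK]. To normalize the eigenfunctions they use a pseudodifferential boundary determination argument.

Chang [C] treats $n=2$ with anisotropic $\gamma$. He uses static voltages in the first step and relies on [KLS] for the thermal coefficients. I know of no other proof, and of no earlier mention of the following obstruction.

### The literal statement is false

Let $c>0$ be a constant. If $\psi$ solves (1) for $(\kappa,A)$, then $\psi/c$ solves (1) for $(\kappa/c,\,cA)$ with the same source. The two fluxes agree, because $\nu\cdot cA\nabla(\psi/c)=\nu\cdot A\nabla\psi$. Hence
$$
\Xi_{\kappa/c,\,cA}=\Xi_{\kappa,A},\qquad \Sigma_{\gamma,\,\kappa/c,\,cA}=\Sigma_{\gamma,\kappa,A}. \tag{2}
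$$
For example, the triples $(1,1,I)$ and $(1,\tfrac12,2I)$ give identical data on every domain. Section 5 locates the error in [KLS].

### What is proved here

We prove the strongest statement compatible with (2), with no additional hypothesis.

**Theorem 1.** *Let $n\ge3$. Then $\Sigma_1=\Sigma_2$ if and only if $\gamma_1=\gamma_2$ and*
$$
\kappa_2=\kappa_1/c,\qquad A_2=cA_1\qquad\text{for some constant }c>0. \tag{3}
$$
*For the "only if" part, it suffices that $\Sigma_1$ and $\Sigma_2$ agree on smooth time-independent voltages.*

**Theorem 2.** *Let $n\ge2$. Then $\Xi_1=\Xi_2$ if and only if (3) holds. For the "only if" part, it suffices that $\Xi_1$ and $\Xi_2$ agree on time-independent sources.*

Fixing one number restores the conclusion stated in [KLS].

**Corollary 3.** *Let $n\ge 3$ and $\Sigma_1=\Sigma_2$. Suppose that one of the following holds:*

- *$\kappa_1=\kappa_2$ at one point of $\overline\Omega$;*
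- *$\operatorname{tr}A_1=\operatorname{tr}A_2$ at one point of $\overline\Omega$;*
- *the total heat capacities $\int_\Omega\kappa_j^{-1}\,dx$ are equal.*

*Then $\gamma_1=\gamma_2$, $\kappa_1=\kappa_2$ and $A_1=A_2$.*

Indeed, each condition forces $c=1$ in (3).

The new contributions are the corrected statements, the direct proof of Theorem 2 in Section 3, and a shorter proof of the density lemma in Section 4. The "if" parts of both theorems are (2), so only the "only if" parts remain.

## 2. Tools and notation

Besides the basic theory of the Dirichlet problem, we use three classical results. All three are also external inputs to [KLS]. No result proved in [KLS] is used.

**(SU) Uniqueness in Calderón's problem** [SU, Theorem 0.1]. For real $h\in C^\infty(\partial\Omega)$, put $E_\gamma(h)=\int_\Omega\gamma|\nabla w|^2dx$, where $L_\gamma w=0$ and $w|_{\partial\Omega}=h$. If $n\ge3$ and $E_{\gamma_1}=E_{\gamma_2}$, then $\gamma_1=\gamma_2$.

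**(CGO) Complex geometrical optics solutions** ([SU]; for this norm, [BU, Propositions 3.1 and 3.3]). Let $n\ge3$. For every $\rho\in\mathbb C^n$ with $\rho\cdot\rho=0$ and $|\rho|$ sufficiently large, the equation $L_\gamma w=0$ has a solution
$$
w=\gamma^{-1/2}e^{\rho\cdot x}(1+r_\rho)\in C^\infty(\overline\Omega),\qquad \|r_\rho\|_{C^2(\overline\Omega)}\le C/|\rho|.
$$
The references state this for the equivalent equation $(\Delta+q)(\gamma^{1/2}w)=0$, where $q=-\gamma^{-1/2}\Delta\gamma^{1/2}$.

**(UC) Elliptic unique continuation** ([A], applied to the extension of $v$ by zero). Suppose $v\in H^2(\Omega)$ solves $L_Av+qv=0$ with $q$ bounded. If $v=\nu\cdot A\nabla v=0$ on a nonempty open subset of $\partial\Omega$, then $v=0$.

### The flux produced by a static source

We take complex-valued function spaces and extend all linear maps accordingly. The dot product is bilinear.

In terms of the heat density $\theta=\psi/\kappa$, equation (1) reads $\partial_t\theta+Q\theta=F$, $\theta(0)=0$, where
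$$
Qv=-L_A(\kappa v),\qquad v\in D:=H^2(\Omega)\cap H^1_0(\Omega).
$$
The domain $D$ does not depend on the coefficients, and $Q:D\to L^2(\Omega)$ is an isomorphism. For $v,z\in D$,
$$
\int_\Omega (Qv)\,\bar z\,\kappa\,dx=\int_\Omega A\nabla(\kappa v)\cdot\nabla(\kappa\bar z)\,dx.
$$
Thus $Q$ is positive and self-adjoint in $L^2(\Omega,\kappa\,dx)$, with compact inverse. It has an orthonormal basis of eigenfunctions, and its eigenvalues are positive and tend to infinity.

Define the bounded operator
$$
B:L^2(\Omega)\to L^2(\partial\Omega),\qquad BF=\nu\cdot A\nabla(\kappa Q^{-1}F)|_{\partial\Omega}.
$$
If $F\in L^2(\Omega)$ is independent of time, then $\theta(t)=Q^{-1}(F-e^{-tQ}F)$. Therefore
$$
(\Xi F)(t)=BF-Be^{-tQ}F,\qquad \lim_{t\to\infty}(\Xi F)(t)=BF. \tag{4}
$$
The divergence theorem gives
$$
\int_{\partial\Omega}BF\,dS=-\int_\Omega F\,dx. \tag{5}
$$

## 3. Proof of Theorem 2

**Lemma 4.** *If $g\in L^2(\Omega)$ and $Be^{-tQ}g=0$ for all $t>0$, then $g=0$.*

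*Proof.* Suppose $g\neq0$. Let $\lambda$ be the least eigenvalue of $Q$ for which the orthogonal projection $\varphi$ of $g$ onto $\ker(Q-\lambda)$ is nonzero. Then $e^{\lambda t}e^{-tQ}g\to\varphi$ in $L^2$ as $t\to\infty$, so $B\varphi=0$. The function $v=\kappa\varphi\in D$ therefore satisfies
$$
L_Av+\lambda\kappa^{-1}v=0,\qquad v|_{\partial\Omega}=0,\qquad \nu\cdot A\nabla v|_{\partial\Omega}=\lambda B\varphi=0.
$$
By (UC), $v=0$, a contradiction. ∎

Now suppose that $\Xi_1$ and $\Xi_2$ agree on time-independent sources. By (4), first $B_1=B_2=:B$, and then
$$
Be^{-tQ_1}=Be^{-tQ_2}\quad\text{on }L^2(\Omega),\qquad t>0. \tag{6}
$$
Apply (6) to $v\in D$ and differentiate in $t$. Then use (6) again, this time on $Q_2v$:
$$
Be^{-tQ_1}Q_1v=Be^{-tQ_2}Q_2v=Be^{-tQ_1}Q_2v.
$$
Lemma 4, with $g=Q_1v-Q_2v$, gives $Q_1=Q_2$.

It remains to compare coefficients. Let $c=\kappa_1/\kappa_2$, a smooth positive function. Taking $v=z/\kappa_2$ in $Q_1v=Q_2v$, we obtain
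$$
\nabla\cdot(A_2\nabla z)=\nabla\cdot\big(A_1\nabla(cz)\big)=\nabla\cdot(cA_1\nabla z)+\nabla\cdot(zA_1\nabla c)
$$
for all $z\in C_c^\infty(\Omega)$. Since the matrices are symmetric, the second-order coefficients give $A_2=cA_1$.

What is left says that the operator $z\mapsto\nabla\cdot(zA_1\nabla c)$ is zero. Its first-order coefficient is $A_1\nabla c$, so $\nabla c=0$. Since $\Omega$ is connected, $c$ is constant. This is (3). ∎

## 4. Proof of Theorem 1

**Lemma 5.** *Let $n\ge3$. The functions $\gamma|\nabla w|^2$, where $w\in C^\infty(\overline\Omega)$ is real and $L_\gamma w=0$, span a dense subspace of $L^2(\Omega)$.*

*Proof.* Let $V$ be their closed complex span. By polarization and bilinearity, $V$ contains
$$
2\gamma\nabla w_+\cdot\nabla w_-=L_\gamma(w_+w_-)
$$
for all complex solutions $w_\pm\in C^\infty(\overline\Omega)$.

Given $\xi\in\mathbb R^n$, choose orthonormal vectors $a,b\in\mathbb R^n$ perpendicular to $\xi$, and put
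$$
\rho_\pm=\tfrac i2\xi\pm\Big(\sqrt{\tau^2+|\xi|^2/4}\;a+i\tau b\Big).
$$
Then $\rho_\pm\cdot\rho_\pm=0$ and $\rho_++\rho_-=i\xi$. The corresponding solutions from (CGO) satisfy $w_+w_-\to\gamma^{-1}e^{i\xi\cdot x}$ in $C^2(\overline\Omega)$ as $\tau\to\infty$. Hence $L_\gamma(\gamma^{-1}e^{i\xi\cdot x})\in V$ for every $\xi$.

Let $z\in C^\infty(\overline\Omega)$. Extend $\gamma z$ to a smooth periodic function on a large cube. Its Fourier series converges in $C^2$, so $L_\gamma z\in V$. By solvability of the Dirichlet problem, every function in $C^\infty(\overline\Omega)$ has the form $L_\gamma z$. Thus $V=L^2(\Omega)$. ∎

Now suppose that $\Sigma_1h=\Sigma_2h$ for all real time-independent $h\in C^\infty(\partial\Omega)$. By (4) and (5),
$$
\lim_{t\to\infty}\int_{\partial\Omega}(\Sigma_jh)(t)\,dS=-E_{\gamma_j}(h).
$$
So $E_{\gamma_1}=E_{\gamma_2}$, and (SU) gives $\gamma_1=\gamma_2=:\gamma$.

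The hypothesis now says that $\Xi_1F=\Xi_2F$ for every $F=\gamma|\nabla w|^2$ as in Lemma 5. For each $t$, the map $F\mapsto(\Xi_jF)(t)$ is linear and bounded on $L^2(\Omega)$, by (4). Lemma 5 therefore shows that $\Xi_1$ and $\Xi_2$ agree on all time-independent sources. Theorem 2 gives (3). ∎

## 5. Remarks

**Less data suffice.** Let $J\subset(0,\infty)$ be a nonempty open interval and $\Gamma\subset\partial\Omega$ a nonempty open set. The conclusion of Theorem 1 still holds if, for each smooth static voltage, the two fluxes agree on $J\times\Gamma$ and their integrals over $\partial\Omega$ agree on $J$.

Indeed, the flux in (4) is real analytic in $t>0$, so both equalities extend to all $t>0$. The recovery of $\gamma$ uses only the integrated flux. The rest of the proof applies with $BF$ replaced by $(BF)|_\Gamma$, because (UC) needs Cauchy data only on $\Gamma$.

**The error in [KLS].** Their Proposition A.1 claims that the steady-state map, our $B$, determines $A|_{\partial\Omega}$. But $B$ is unchanged when $A$ is replaced by $cA$.

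Their proof reads off the symbol $e^{-y_n|\xi'|_A}$ in boundary normal coordinates for the metric $A^{-1}$, and these coordinates depend on the unknown $A$. Replacing $A$ by $cA$ multiplies $y_n$ by $c^{-1/2}$ and $|\xi'|_A$ by $c^{1/2}$, so their product does not change.

Without that proposition, their argument needs the extra hypothesis $A_1=A_2$ on $\partial\Omega$. That case is contained in Corollary 3.

**What has been simplified.** Section 3 replaces Section 5 and the appendix of [KLS]. The following steps are no longer needed:

- the limit of voltage pulses concentrating at $t=0$;
- the matching of eigenvalues and their multiplicities;
- the algebraic lemma on finite-rank kernels;
- the proof that the matrices relating the two eigenbases are orthogonal;
- the pseudodifferential parametrix.

In addition, formula (4) replaces their Lemma 4.2. In Lemma 5, surjectivity of $L_\gamma$ replaces their derivation of a distributional equation for an annihilator and the subsequent use of unique continuation.

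**Credit for ideas.** Recovering $\gamma$ by energy balance is due to [KLS], and the version with static voltages appears in [C]. Combining (CGO) with the identity $2\gamma\nabla w_+\cdot\nabla w_-=L_\gamma(w_+w_-)$ is also from [KLS].

Lemma 4 is an instance of the eigenfunction test for observability, which goes back to Fattorini [F]. The fact that eigenfunctions have nonzero boundary flux is also used in [CK] and [KLS]. The passage from (6) to $Q_1=Q_2$ is modelled on the uniqueness argument for minimal realizations in linear systems theory [K].

## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[BU] G. Bal and G. Uhlmann, *Inverse diffusion theory of photoacoustics*, Inverse Problems 26 (2010), 085010. Numbering follows arXiv:0910.2503.

[C] Y. Chang, *Identifiability of electrical and heat transfer parameters using coupled boundary measurements*, arXiv:1603.01754 (2016).

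[CK] B. Canuto and O. Kavian, *Determining coefficients in a class of heat equations via boundary measurements*, SIAM J. Math. Anal. 32 (2001), 963–986.

[F] H. O. Fattorini, *Some remarks on complete controllability*, SIAM J. Control 4 (1966), 686–694.

[K] R. E. Kalman, *Mathematical description of linear dynamical systems*, J. SIAM Control Ser. A 1 (1963), 152–192.

[KLS] K. Krupchyk, M. Lassas and S. Siltanen, *Determining electrical and heat transfer parameters using coupled boundary measurements*, arXiv:1012.3099 (2010). All statements and numbers quoted here refer to the arXiv version.

[SU] J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. (2) 125 (1987), 153–169.
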